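\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\underline{0}}

\begin{document}
\title{Excited random walk against a wall: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amir, Benjamini and Kozma proved that excited random walk in a three
dimensional half space is recurrent, and that its expected number of
returns by time $t$ has order $\sqrt{\log t}$. We deduce this from one
identity, applied to two explicit functions. The proof also covers a
random downward push, a case which they left open.
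\end{abstract}
\maketitle

\section{Introduction}

Excited random walk, introduced in \cite{BW03}, is biased on its first
departure from each vertex and is a simple random walk otherwise; see
\cite{KZ13} for a survey. In the version studied by Amir, Benjamini and
Kozma \cite{ABK}, the walk lives in the upper half of $\Z^3$ and every
new vertex sends it one step toward the floor (the definition is in
section \ref{sec:prelim}). They showed that it is recurrent and that the
expected number of visits to the origin by time $t$ is between
$c\sqrt{\log t}$ and $C\sqrt{\log t}$, the upper bound being valid for
every vertex and every starting configuration. Their proof, the only one
we know of, follows the walk across a sequence of concentric shells for
the upper bound, and couples two excited walks for the lower bound and
for recurrence.

We shall prove all three statements (theorems \ref{thm:upper},
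\ref{thm:lower} and \ref{thm:rec}) without the shells and without that
coupling. Here is the idea. A vertex pushes the walk at most once, so all
the pushes together can change a function of the position by no more than
its total vertical variation. For a suitable function this gives the
upper bound. The upper bound says in turn that a vertex, once reached, is
visited on average at most $C\sqrt{\log t}$ times. So on average a
fraction at least $\epsilon=c/\sqrt{\log t}$ of the steps out of it are
pushes, and we may compare the walk to a Markov chain with a constant
downward drift $\epsilon$. That chain is a planar walk whose height is
zero a fraction about $\epsilon$ of the time, so it spends time of order
$\epsilon\log t$ at the origin. This is the lower bound.

Some of the ingredients are borrowed. Dynkin's formula, our lemma
\ref{lem:dynkin}, is applied to Green functions in the work on walks
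excited to the center \cite{N26,S26,BNPS}. The closest precedent for our
upper bound is \cite[\S 2.2]{N26}, where a time-truncated Green function
and the $\ell^1$ norm of its gradient bound the expected local time in
$\Z^d$ by $Ct^{1/(d+1)}$. That argument is credited there to Bou-Rabee
and Peres \cite[\S 8]{BP26}. What we add to it is a planar term, which
brings the bound down to $\sqrt{\log t}$. The idea of using the upper
bound to show that many vertices are new comes from \cite[\S 5]{ABK}, and
it is combined with a test function in \cite[\S 2.3]{N26}. We have not
seen the comparison with a constant drift used for this model. No result
of these papers is assumed below.

\subsection{Open problems}
It was left open in \cite{ABK} whether the walk is recurrent when a new
vertex pushes it down only with probability $p<1$. Our proof is the same
for all $p>0$, so we include $p$ from the start. In section
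\ref{sub:post} we also obtain the square-exponential upper tail bound
conjectured there, for up to $\log t$ visits. We do not prove a matching
lower bound on the tail, nor that the number of visits divided by
$\sqrt{\log t}$ converges in distribution.

\section{Preliminaries}\label{sec:prelim}

Let $\HH=\Z^2\times\{0,1,2,\dotsc\}$ with nearest-neighbor edges. We
write its vertices as $u=(x,z)$ with $x\in\Z^2$. The \emph{floor} is the
set $\{z=0\}$; the degree is $5$ there and $6$ elsewhere. If $u$ is off
the floor, $u^-$ is the vertex directly below it. The origin is $\zero$,
and $|u|$ is the graph distance from $\zero$ to $u$.

\begin{defn*}
Fix $p\in(0,1]$, $w\in\HH$ and $\VV\subset\HH$. The excited random walk
(ERW) starting from $(w,\VV)$ has $R(0)=w$ and moves as follows. Call
$R(n)$ \emph{new} if it is off the floor and does not belong to
$\VV\cup\{R(0),\dotsc,R(n-1)\}$.
\begin{itemize}
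\item If $R(n)$ is new, a fresh coin is tossed, and with probability $p$
the step is \emph{forced}: $R(n+1)=R(n)^-$.
\item In all other cases the step is \emph{free}: $R(n+1)$ is a uniformly
chosen neighbor of $R(n)$.
\end{itemize}
\end{defn*}

The walk of \cite{ABK} is the case $p=1$. Given the past up to a finite
stopping time $T$, the process $R(T+\cdot)$ is an ERW starting from
$(R(T),\VV\cup\{R(n):n<T\})$. We refer to this as \emph{restarting} at
$T$.

Let $V(t;u)$ be the number of $n\in\{0,\dotsc,t-1\}$ with $R(n)=u$.
(Counting time $t$ as well would add at most $1$.) Among the first $t$
steps, let $q_t(u)$ be the expected number of forced steps out of $u$,
and let $\ell_t(u)$ be the expected number of free steps out of $u$
divided by $\deg u$. Since each vertex forces at most one step,
\begin{equation}\label{eq:basic}
\E V(t;u)=\deg(u)\,\ell_t(u)+q_t(u),\qquad 0\leq q_t(u)\leq 1,\qquad
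\sum_u\ell_t(u)\leq t.
\end{equation}
For $f:\HH\to\mathbb{R}$ put
\[
\Delta f(u)=\sum_{u'\sim u}\big(f(u')-f(u)\big),\qquad
Df(u)=\begin{cases}f(u^-)-f(u)&\text{off the floor,}\\
0&\text{on the floor.}\end{cases}
\]

\begin{lem}\label{lem:dynkin}
For every $f$ and every $t\geq0$,
\[
\E f(R(t))-f(w)=\sum_u\ell_t(u)\,\Delta f(u)+\sum_u q_t(u)\,Df(u).
\]
\end{lem}
\begin{proof}
A free step out of $u$ changes $f$ by $\Delta f(u)/\deg u$ in conditional
mean, and a forced one changes it by $Df(u)$. Add over the first $t$
steps. Only finitely many $u$ contribute.
\end{proof}

Both of our functions are built from the heat kernel $h_s(j)$ of $\Z$.
This is the probability that a continuous time walk from $0$, jumping to
each neighbor at rate $1$, is at $j$ at time $s$. It is even and
non-increasing in $|j|$, and
\begin{equation}\label{eq:h}
\frac{c}{\sqrt{1+s}}\leq h_s(0)\leq\frac{C}{\sqrt{1+s}},\qquad
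\sum_{j\in\Z}|h_s(j-1)-h_s(j)|=2h_s(0).
\end{equation}
These standard facts can be read off from
$h_s(j)=\E\,4^{-N}\binom{2N}{N+j}$, where $N$ is Poisson with mean $4s$.
The heat kernel of $\Z^2$ is $g_s(x)=h_s(x_1)h_s(x_2)$. It has total mass
$1$, and its maximum $g_s(0)$ is of order $1/(1+s)$.

As in \cite{ABK}, $\log t$ stands for $\max\{1,\ln t\}$. The letters $c$
and $C$ are positive absolute constants whose values may change; in
particular they do not depend on $p$, $w$ or $\VV$.

\section{The upper bound}\label{sec:upper}

\begin{thm}\label{thm:upper}
For an ERW starting from any $(w,\VV)$, for every $v\in\HH$ and every
$t\geq1$,
\[
\E V(t;v)\leq C\sqrt{\log t}.
\]
\end{thm}

We shall apply lemma \ref{lem:dynkin} to a function obtained by letting
heat flow from $v$, first in three dimensions until it has spread to
distance $r$, and from then on only horizontally. The forced steps will
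cost $r$, the planar phase will cost $(\log t)/r$, and the two balance at
$r=\sqrt{\log t}$.

\subsection{The test function}

\begin{lem}\label{lem:upper}
For every $v\in\HH$, $t\geq1$ and $r\geq1$ there is a function $f$ on
$\HH$ with
\[
0\leq f\leq C\Big(1+\frac{\log t}{r}\Big),\qquad
\sum_u|Df(u)|\leq Cr,\qquad
\Delta f\leq-\one_{\{v\}}+\frac{C}{t}.
\]
\end{lem}
\begin{proof}
Translating horizontally, we may take $v=(0,b)$. Let
\[
a_s(z)=h_s(z-b)+h_s(z+b+1)\leq 2h_s(0).
\]
Because $a_s(-1)=a_s(0)$, the restriction of $a_s$ to $\{0,1,\dotsc\}$
solves the heat equation of that half line. Hence both $g_s(x)a_s(z)$ and
$g_s(x)$, as functions on $\HH$, solve $\partial_s F=\Delta F$. The first
of them equals $\one_{\{v\}}$ at $s=0$. Define
\[
f(x,z)=\int_0^{r^2}g_s(x)a_s(z)\,ds
+2h_{r^2}(0)\int_{r^2}^{r^2+t}g_s(x)\,ds.
\]
By \eqref{eq:h}, the first term is at most
$\int_0^\infty2h_s(0)^3\,ds\leq C$ and the second is at most
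$C(\log t)/r$. The second term does not depend on $z$, and $g_s$ has mass
$1$, so \eqref{eq:h} also gives
\[
\sum_u|Df(u)|\leq\int_0^{r^2}\sum_{z\geq1}|a_s(z-1)-a_s(z)|\,ds
\leq\int_0^{r^2}4h_s(0)\,ds\leq Cr.
\]
Finally, integrating the heat equation,
\[
\Delta f(x,z)=-\one_{\{v\}}(x,z)
+g_{r^2}(x)\big(a_{r^2}(z)-2h_{r^2}(0)\big)
+2h_{r^2}(0)\,g_{r^2+t}(x).
\]
The middle term is $\leq0$ and the last one is $\leq C/t$.
\end{proof}

\subsection{Proof of theorem \ref{thm:upper}}
Take $f$ from lemma \ref{lem:upper} with $r=\sqrt{\log t}$. Since
$f\geq0$, lemma \ref{lem:dynkin} and \eqref{eq:basic} give
\[
-f(w)\leq-\ell_t(v)+\frac{C}{t}\sum_u\ell_t(u)+\sum_u|Df(u)|
\leq-\ell_t(v)+C+Cr.
\]
Thus $\ell_t(v)\leq f(w)+C+Cr\leq C\sqrt{\log t}$, and
$\E V(t;v)\leq6\ell_t(v)+1$. \qed

\medskip
From now on $K=K(t)\geq1$ denotes the bound $C\sqrt{\log t}$ of theorem
\ref{thm:upper}.

\begin{cor}\label{cor:hit}
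For every $(w,\VV)$, every $u\in\HH$ and every $n\leq t$,
\[
\E V(n;u)\leq K\,\PP(V(n;u)>0).
\]
\end{cor}
\begin{proof}
Restart at the first visit to $u$, if it comes before time $n$, and apply
theorem \ref{thm:upper}.
\end{proof}

\subsection{Postfix remarks}\label{sub:post}
Other choices of $r$ in lemma \ref{lem:upper} control the tail of $V$.
Nothing in this subsection is used later.

\begin{prop*}
For every $(w,\VV)$, every $v\in\HH$ and all integers $t,k\geq1$,
\[
\PP(V(t;v)>k)\leq C\exp\Big(-\frac{ck^2}{k+\log t}\Big).
\]
\end{prop*}
\begin{proof}
Let $C_0\geq1$ be a constant valid in all three bounds of lemma
\ref{lem:upper}. We may assume $r:=k/(48C_0)\geq1$. Take the
corresponding $f$, and put $M=C_0(1+(\log t)/r)$ and $F=M+f$, so that
$M\leq F\leq2M$. Among the first $n$ steps, let $N_n$ count the free
steps out of $v$, and let $B_n$ be the sum of $|Df(u)|$ over the vertices
$u$ which forced a step. Then $B_n\leq C_0r$.

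A forced step out of $u$ multiplies $F$ by at most $1+|Df(u)|/M$. A free
one multiplies it, in conditional mean, by at most
$1-\one_{\{u=v\}}/(12M)+C_0/(tM)$. Therefore
\[
F(R(n))\exp\Big(\frac{N_n/12-B_n-C_0n/t}{M}\Big)
\]
is a supermartingale, and
$\E e^{N_t/(12M)}\leq2e^{2C_0r/M}=2e^{k/(24M)}$. If $V(t;v)>k$ then
$N_t\geq k$, which by Markov's inequality has probability at most
$2e^{-k/(24M)}$. It remains to note that $M\leq C(k+\log t)/k$.
\end{proof}

In particular $\PP(V(t;v)>\lambda\sqrt{\log t})\leq Ce^{-c\lambda^2}$ for
$0<\lambda\leq\sqrt{\log t}$, which is the inequality conjectured in
\cite[\S 3.5]{ABK}. It cannot hold uniformly for $\lambda$ of larger
order, since the walk begins with $k$ round trips along a given floor
edge with probability $25^{-k}$.

\section{The comparison chain}\label{sec:chain}

The operator $\Delta+\epsilon D$ generates a continuous time Markov chain
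on $\HH$ with a constant downward drift. Our second function is the
expected time this chain spends at $\zero$ before time $S$.

\begin{lem}\label{lem:lower}
For every $\epsilon\in(0,1]$ and $S\geq1$ there is a function $f\geq0$ on
$\HH$ such that
\begin{enumerate}
\item[(a)] $Df\geq0$ and $\Delta f+\epsilon Df\geq-\one_{\{\zero\}}$;
\item[(b)] $f(\zero)\geq c\epsilon\log S$;
\item[(c)] $\sum_uf(u)\leq2S^2$;
\item[(d)] $0\leq f(\zero)-f(u)\leq8^{|u|}$ for all $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be the chain on $\{0,1,\dotsc\}$ which jumps up at rate $1$ and,
when positive, down at rate $1+\epsilon$. Put
\[
m_s(z)=\PP(Z_s=0\,|\,Z_0=z),\qquad f(x,z)=\int_0^Sg_s(x)m_s(z)\,ds.
\]

(a) Two independent copies of $Z$ cannot change order without meeting.
Letting them move together once they meet, we see that $m_s(z)$ is
non-increasing in $z$. Hence $Df\geq0$. By the backward equation,
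$\partial_s(g_sm_s)=(\Delta+\epsilon D)(g_sm_s)$, and so
$\Delta f+\epsilon Df=g_Sm_S-\one_{\{\zero\}}$.

(b) The distribution $\pi(z)=\epsilon(1+\epsilon)^{-z-1}$ is stationary
for $Z$. By monotonicity,
$m_s(0)\geq\sum_z\pi(z)m_s(z)=\pi(0)\geq\epsilon/2$. Now integrate
$g_s(0)\geq c/(1+s)$.

(c) To reach $0$ from $z$ takes at least $z$ downward jumps, so
$m_s(z)\leq\PP(N\geq z)$ with $N$ Poisson of mean $2s$. Thus
$\sum_zm_s(z)\leq1+2s$ and $\sum_uf(u)\leq S+S^2$.

(d) The function $d=f(\zero)-f$ is non-negative, because $g_s$ and $m_s$
are maximal at $0$, and $(\Delta+\epsilon D)d\leq1$ by (a). The jump
rates out of a vertex are each at least $1$ and add up to at most $7$.
Hence $d(u')\leq1+7d(u)$ whenever $u'\sim u$, and the bound follows by
induction from $d(\zero)=0$.
\end{proof}

\section{The lower bound and recurrence}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every $w$ and every finite $\VV$ there is an $A=A(w,\VV)<\infty$ such
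that the ERW starting from $(w,\VV)$ satisfies
\[
\E V(t;\zero)\geq cp\sqrt{\log t}-A\qquad\forall t\geq1.
\]
For the ERW starting from $(\zero,\emptyset)$ this holds with $A=0$.
\end{thm}
\begin{proof}
Take $f$ from lemma \ref{lem:lower} with $\epsilon=p/K$ and $S=t^{1/3}$.
By theorem \ref{thm:upper} and (c),
\[
\frac1t\sum_{n<t}\E f(R(n))=\frac1t\sum_uf(u)\,\E V(t;u)
\leq\frac{2KS^2}{t}\leq C.
\]
So we may fix an $n<t$ with $\E f(R(n))\leq C$.

Let $u$ be off the floor. If $u\notin\VV$, the first visit to $u$ forces
a step with probability $p$, and corollary \ref{cor:hit} gives
\[
q_n(u)=p\,\PP(V(n;u)>0)\geq\epsilon\,\E V(n;u)\geq\epsilon\,\ell_n(u).
\]
If $u\in\VV$, then $\epsilon\ell_n(u)\leq\epsilon K\leq1$. In both cases
$q_n(u)\geq\epsilon\ell_n(u)-\one_{\VV}(u)$. Since $Df$ is non-negative
and vanishes on the floor, we may insert this in lemma \ref{lem:dynkin}.
With (a) we get
\[
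C-f(w)\geq\sum_u\ell_n(u)\,(\Delta f+\epsilon Df)(u)-\sum_{u\in\VV}Df(u)
\geq-\ell_n(\zero)-\sum_{u\in\VV}Df(u).
\]
By (d), $f(w)\geq f(\zero)-8^{|w|}$ and $Df(u)\leq8^{|u|}$. Hence
\[
\E V(t;\zero)\geq\ell_n(\zero)\geq f(\zero)-A,\qquad
A:=C+8^{|w|}+\sum_{u\in\VV}8^{|u|},
\]
while $f(\zero)\geq c\epsilon\log S\geq cp\sqrt{\log t}$ by (b).

When the walk starts from $(\zero,\emptyset)$, the number $A$ is an
absolute constant and $V(t;\zero)\geq1$. So
$cp\sqrt{\log t}\leq(1+A)\,\E V(t;\zero)$, and $A$ is absorbed into $c$.
\end{proof}

The constant $c$ in theorem \ref{thm:lower} is the same for all finite
starting configurations. Recurrence follows from this uniformity.

\begin{thm}\label{thm:rec}
For every $p\in(0,1]$, every $w$ and every finite $\VV$, the ERW starting
from $(w,\VV)$ almost surely visits every vertex infinitely often.
\end{thm}
\begin{proof}
By corollary \ref{cor:hit} and theorem \ref{thm:lower},
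\[
\PP(R\text{ ever visits }\zero)\geq
\limsup_{t\to\infty}\frac{\E V(t;\zero)}{K(t)}\geq cp,
\]
whatever the starting point and the finite configuration. Let $E_m$ be
the event that $R$ visits $\zero$ at some time $\geq m$. Restarting at a
time $n\geq m$, when the configuration is still finite, we get
$\PP(E_m\,|\,R(0),\dotsc,R(n))\geq cp$. By L\'evy's zero-one law the left
hand side converges almost surely to $\one_{E_m}$ as $n\to\infty$. So
every $E_m$ has probability $1$, that is, $\zero$ is visited infinitely
often.

If a vertex is visited infinitely often, then all but at most one of the
steps out of it are independent uniform choices of a neighbor. Almost
surely, then, each of its neighbors is visited infinitely often too.
Since $\HH$ is connected, the theorem follows.
\end{proof}

\begin{thebibliography}{BNPS26}

\bibitem[ABK08]{ABK}
G.~Amir, I.~Benjamini and G.~Kozma, \emph{Excited random walk against a
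wall}, Probab. Theory Related Fields \textbf{140} (2008), 83--102.
Section numbers refer to arXiv:math/0509464.

\bibitem[BW03]{BW03}
I.~Benjamini and D.~B.~Wilson, \emph{Excited random walk}, Electron.
Comm. Probab. \textbf{8} (2003), 86--92.

\bibitem[BNPS26]{BNPS}
A.~Bou-Rabee, T.-M.~Nguyen, Y.~Peres and A.~Singh, \emph{Limit shapes for
centrally excited walks}, arXiv:2610.10162.

\bibitem[BP26]{BP26}
A.~Bou-Rabee and Y.~Peres, preprint on the range of once-reinforced
random walk (2026), cited here after \cite{N26}.

\bibitem[KZ13]{KZ13}
E.~Kosygina and M.~P.~W.~Zerner, \emph{Excited random walks: results,
methods, open problems}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{8}
(2013), 105--157.

\bibitem[N26]{N26}
T.-M.~Nguyen, \emph{Shape theorem for excited random walks on the integer
lattice}, arXiv:2610.07724.

\bibitem[S26]{S26}
A.~Singh, \emph{A shape theorem for a radially excited random walk in
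dimensions $d\geq2$}, arXiv:2610.12138.

\end{thebibliography}
\end{document}
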